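\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bO}{\bar{\Omega}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Mean curvature type flows with contact angle]{A short proof of long time
existence and convergence for mean curvature type flows with contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of H.~Zhou's theorems on mean curvature type flows of graphs
in $M\times\R$ with prescribed contact angle. The gradient estimate behind long
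time existence is reduced to two applications of the product rule and one
tangential differentiation of the boundary condition. It needs no weight depending
on the height, and one of Zhou's structure conditions becomes unnecessary. The same
identities give convergence to constants and to capillary surfaces. We also recover
convergence to translating surfaces, with an exponential rate in all three cases.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns graphs in a product $M\times\R$ which move by mean curvature
and a lower order force, and which meet a fixed cylinder at a prescribed angle.
Let $(M,\sigma)$ be a Riemannian manifold and $\Omega\subset M$ a smooth connected
domain with compact closure and interior unit normal $\gamma$. Let
$\phi\in C^\infty(\bO)$ satisfy $|\phi|\le\phi_0<1$, and let $\psi(x,u,p)$ be a
smooth function of $x\in\bO$, $u\in\R$ and $p\in T_xM$. Put
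\[
\omega=\sqrt{1+|Du|^2},\qquad V=\frac{Du}{\omega},\qquad
g^{ij}=\sigma^{ij}-V^iV^j,
\]
so that $g^{ij}u_{ij}=\omega\dv V$. The flow is
\begin{equation}\label{eq:flow}
u_t=g^{ij}u_{ij}-\psi(x,u,Du)\ \text{ in }\Omega,\qquad
\la V,\gamma\ra=\phi\ \text{ on }\pa\Omega,\qquad u(\cdot,0)=u_0,
\end{equation}
and its stationary version is
\begin{equation}\label{eq:stat}
g^{ij}u_{ij}=\psi(x,u,Du)\ \text{ in }\Omega,\qquad
\la V,\gamma\ra=\phi\ \text{ on }\pa\Omega .
\end{equation}
We always assume that $u_0\in C^\infty(\bO)$ satisfies the boundary condition.
A \emph{smooth solution} is one which is $C^{2,1}$ up to $t=0$ and $C^\infty$ up
to $\pa\Omega$ for $t>0$. It is $C^\infty$ up to $t=0$ exactly when $u_0$
satisfies the compatibility conditions of all orders.

In Euclidean space, problem \eqref{eq:flow} was studied by Huisken \cite{Hui} for
$\phi\equiv0$, by Altschuler and Wu \cite{AW} on convex planar domains, and by Guan
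\cite{Guan} on general domains. Lira and Wanderley \cite{LW} considered Killing
graphs. Zhou \cite{Zhou} proved long time existence in $M\times\R$ for a large
class of $\psi$, together with three convergence theorems. Our goal is a simpler
proof of these four results.

Zhou calls $\psi$ \emph{admissible} if, for some constant $C$,
\begin{gather}
|\psi_x|\le C\omega,\qquad |\psi_p|\le C,\tag{c1}\label{c1}\\
\psi_u\ge -C,\qquad \psi-\la\psi_p,p\ra\ge -C.\tag{c2}\label{c2}
\end{gather}
Here $\omega=\sqrt{1+|p|^2}$, and $\psi_x$ is the gradient in $x$ with $u$ fixed
and $p$ parallel. Using partial derivatives in a finite atlas instead only changes
the constant in \eqref{c1}.

We now describe the method. Let $d\ge0$ be a smooth function on $\bO$ which equals
the distance to $\pa\Omega$ near $\pa\Omega$ and has $|Dd|\le1$. Following Korevaar
\cite{Kor} and Guan \cite{Guan}, Zhou bounds the gradient by maximizing
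\[
\omega\cdot e^{Ku}\cdot\big(1+Nd-\phi\la V,Dd\ra\big)
\]
for large $N$ and $K$. That argument uses evolution equations for $\omega$ and for
the unit normal, a boundary computation in adapted coordinates, and an estimate of
the cross term between the last two factors. The shortest version we know is that of
Casteras, Heinonen, Holopainen and de Lira \cite[Section 2]{CHHL}. It treats
$\psi\equiv0$ and has the same three steps.

We take $K=0$, and we do not split the remaining function into these factors. It
has the form
\[
w=\rho\,\omega-\la X,Du\ra,
\]
which is linear in the function $\rho$ and the vector field $X$. Two facts then
give the estimate.
\begin{itemize}
\item[(i)] Apply the full linearization of the equation to $w$. Its drift term
cancels the cross term of $\rho\omega$, and turns the cross term of
$\la X,Du\ra$ into one which is absorbed by completing a square.
\item[(ii)] The vector $\rho V-X$ is tangent to $\pa\Omega$. Differentiating the
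boundary condition along it gives the conormal derivative of $w$ in terms of first
derivatives of $u$.
\end{itemize}
It follows that $w$ grows at most exponentially in time. This proves the main
theorem.

\begin{theorem}\label{thm:1}
Suppose that
\begin{itemize}
\item[(a)] $\psi_u\ge c_0$ for some constant $c_0\in\R$;
\item[(b)] for each $K>0$, \eqref{c1} holds on $\{|u|\le K\}$ with some $C=C(K)$.
\end{itemize}
Then problem \eqref{eq:flow} has a smooth solution on $\bO\times[0,\infty)$.
\end{theorem}

This contains \cite[Theorem 1.1]{Zhou}, where (b) also requires \eqref{c2}. For
instance, $\psi=-\sqrt\omega$ is allowed here but is not admissible. The next
three statements are \cite[Theorems 1.2--1.4]{Zhou}, with a rate added. In each of
them the convergence is uniform at an exponential rate, and it also holds in
$C^\infty(\bO)$.

\begin{theorem}\label{thm:2}
If $\psi\equiv\phi\equiv0$, the solution of problem \eqref{eq:flow} exists for all
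time and converges to a constant.
\end{theorem}

\begin{theorem}\label{thm:3}
If $\psi=h(x,u)\omega$ with $h_u\ge h_0>0$, the solution of problem
\eqref{eq:flow} exists for all time and converges to the unique smooth solution of
problem \eqref{eq:stat}.
\end{theorem}

\begin{theorem}\label{thm:4}
Let $M$ be a surface with $\Ric\ge0$ and let $\psi\equiv0$. Let $T$ be a unit
tangent and $k$ the inward curvature of $\pa\Omega$. Suppose that
\[
k_0\ge k\ge\frac{|\phi_T|}{\sqrt{1-\phi^2}}+\delta_0
\]
for positive constants $k_0,\delta_0$. Then
\begin{itemize}
\item[(i)] the solution of problem \eqref{eq:flow} exists for all time, and
$\omega$ is bounded in terms of $k_0,\delta_0,\phi_0$ and $u_0$;
\item[(ii)] $u-Ct$ converges to a solution $u_\infty$ of problem \eqref{eq:stat}
with $\psi\equiv C$. This solution is unique up to an additive constant, and
\begin{equation}\label{eq:C}
C=-\frac{\int_{\pa\Omega}\phi}{\int_\Omega(1+|Du_\infty|^2)^{-1/2}}.
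\end{equation}
\end{itemize}
\end{theorem}

The convergence proofs use neither the energy identity nor the approximating
elliptic problems of \cite{Zhou}. The weight $e^{Ku}$ enters only in Theorem
\ref{thm:2}, where the angle factor is absent.

Several ingredients come from earlier work. The function
$\omega-\phi\la Dd,Du\ra$, and its good behavior under conormal differentiation,
go back to Ural'tseva \cite{Ura} and Gerhardt \cite{Ger}; see also \cite{Lie88}.
Gao, Ma, Wang and Weng \cite{GMWW} use this function without a height weight on
strictly convex domains with nearly vertical angle. Jang, Kwon, Mitake and Tran
\cite{JKMT} and Jang \cite{Jang} obtain gradient bounds on finite time intervals
from a multiplier that pushes the maximum into the interior. They work in $\R^n$,
with boundary conditions which do not include a non-vertical contact angle. The use
of $h_u>0$ to bound the gradient is classical; see \cite{Kor}. Lemma \ref{lem:ut}
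and the boundary inequality of Section \ref{sec:5} are from \cite{AW,Zhou}, and
Lemma \ref{lem:conv} adapts a compactness argument of \cite{AW}. We prove all of
these below. Besides the Ricci identity, we quote only the standard facts
(P1)--(P3) on uniformly parabolic problems stated in Appendix \ref{app:A}.

Section \ref{sec:2} derives the identities for $w$, and Section \ref{sec:3} turns
them into estimates. Theorems \ref{thm:1}--\ref{thm:3} are proved in Section
\ref{sec:4} and Theorem \ref{thm:4} in Section \ref{sec:5}. Appendix \ref{app:B},
which the four theorems do not need, recovers Zhou's time independent gradient
estimate.

\section{Identities for Graphs}\label{sec:2}

Let $u$ be a smooth solution of problem \eqref{eq:flow}. All computations are made
at positive times. Indices refer to an orthonormal frame of $M$, repeated indices
are summed, and $u_{ij}$, $u_{ijk}$, $X_{ki}=\nb_iX_k$ are covariant derivatives.
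The matrix $G=(g^{ij})=I-V\otimes V$ satisfies $0<G\le I$, and
\begin{equation}\label{eq:basic}
\frac{\pa\omega}{\pa u_k}=V_k,\qquad
\frac{\pa V_k}{\pa u_l}=\frac{g^{kl}}{\omega},\qquad
\omega_i=V_ku_{ki},\qquad G\,Du=\frac V\omega .
\end{equation}
For two-tensors we use the inner product $(P,Q)=g^{ij}g^{kl}P_{ki}Q_{lj}$. Its
norm satisfies $\|P\|\le|P|$. Define
\[
L=g^{ij}\nb_i\nb_j-\psi_{p_i}\nb_i-\pa_t,\qquad
\cL=L-\frac2\omega\,g^{ij}\omega_i\nb_j,
\]
acting on functions and on vector fields. On $\pa\Omega$ let
$\beta=G\gamma=\gamma-\phi V$. Then $|\beta|\le1$ and
$\la\beta,\gamma\ra=1-\phi^2>0$. Hence $\beta(f)\le0$ wherever a function $f$
attains its maximum over $\bO$ on $\pa\Omega$.

\begin{lem}\label{lem:lin}
We have $\cL u_t=\psi_uu_t$ in $\Omega$ and $\beta(u_t)=0$ on $\pa\Omega$.
Moreover
\[
\cL(Du)=E:=\Ric(Du)+\psi_x+\psi_uDu .
\]
\end{lem}

\begin{proof}
By \eqref{eq:basic},
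$(\pa g^{ij}/\pa u_l)\,u_{ij}=-\frac2\omega g^{il}\omega_i$. So the first two
claims are the $t$-derivatives of the equation and of the boundary condition. The
$k$-th covariant derivative of the equation is
\[
g^{ij}u_{ijk}-\frac2\omega g^{il}\omega_iu_{lk}-\psi_{p_l}u_{lk}-u_{tk}
=\psi_{x_k}+\psi_uu_k .
\]
Finally, the Ricci identity gives $g^{ij}(u_{kij}-u_{ijk})=\Ric_{kl}u_l$. The
part $V_iV_j$ of $g^{ij}$ contributes nothing here, because it places the parallel
vectors $V$ and $Du$ in a skew pair of slots of the curvature tensor.
\end{proof}

\begin{lem}\label{lem:key}
Let $\rho$ be a smooth function and $X$ a smooth vector field on $\bO$, both
possibly depending on time. Put $w=\rho\omega-\la X,Du\ra$ and $Z=\rho V-X$. Then
\begin{equation}\label{eq:int}
\cL w=\frac\rho\omega\|D^2u\|^2-2(\nb X,D^2u)
+\omega L\rho-\la LX,Du\ra+\la Z,E\ra .
\end{equation}
If $\la X,\gamma\ra=\rho\phi$ on $\pa\Omega$, then $Z$ is tangent to $\pa\Omega$,
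and there
\begin{equation}\label{eq:bdry}
\frac{\beta(w)}\omega=\beta(\rho)-\la\nb_\beta X,V\ra
+Z(\phi)-\la V,\nb_Z\gamma\ra .
\end{equation}
\end{lem}

\begin{proof}
The chain rule, \eqref{eq:basic} and Lemma \ref{lem:lin} give
$\cL\omega=\|D^2u\|^2/\omega+\la V,E\ra$. By the product rule,
\begin{align*}
\cL(\rho\omega)&=\rho\,\cL\omega+\omega\,\cL\rho+2g^{ij}\omega_i\rho_j
=\rho\,\cL\omega+\omega L\rho,\\
\cL\la X,Du\ra&=\la X,E\ra+\la LX,Du\ra+2g^{ij}X_{ki}(u_{kj}-V_k\omega_j).
\end{align*}
Since $u_{kj}-V_k\omega_j=g^{kl}u_{lj}$, the last term is $2(\nb X,D^2u)$.
Subtracting gives \eqref{eq:int}.

On the boundary, $\la Z,\gamma\ra=\rho\phi-\la X,\gamma\ra=0$ and
\[
\beta(w)=D^2u(Z,\beta)+\omega\beta(\rho)-\la\nb_\beta X,Du\ra .
\]
By \eqref{eq:basic}, $D^2u(Z,\beta)=\omega\la\nb_ZV,\gamma\ra$. Differentiating
$\la V,\gamma\ra=\phi$ along $Z$ gives
$\la\nb_ZV,\gamma\ra=Z(\phi)-\la V,\nb_Z\gamma\ra$, and \eqref{eq:bdry} follows.
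\end{proof}

\section{Estimates along the flow}\label{sec:3}

Write $m=\max_{\bO}|u_t(\cdot,0)|$, a constant determined by $u_0$.

\begin{lem}\label{lem:ut}
If $\psi_u\ge c_0$, then $|u_t|\le m e^{-c_0t}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:lin}, $v=e^{c_0t}u_t$ satisfies $\cL v=(\psi_u-c_0)v$ and
$\beta(v)=0$. By (P3), $\max_{\bO}|v(\cdot,t)|$ is nonincreasing for $t>0$, and it
is continuous at $t=0$.
\end{proof}

\begin{theorem}\label{thm:grad}
Suppose that \eqref{c1} holds along the solution on $\bO\times[0,t_1]$.
\begin{itemize}
\item[(i)] If $\psi_u\ge c_0$, then $\omega\le Ae^{\lambda t}$ on
$\bO\times[0,t_1]$.
\item[(ii)] If $\psi_u\ge h_0\omega$ with $h_0>0$, then $\omega\le A$ on
$\bO\times[0,t_1]$.
\end{itemize}
The constants $A,\lambda$ depend only on $\Omega,\sigma,\phi,u_0$, the constant in
\eqref{c1}, and $c_0$ or $h_0$.
\end{theorem}

\begin{proof}
In Lemma \ref{lem:key} take
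\[
\rho=1+Nd,\qquad X=\phi\,Dd .
\]
On $\pa\Omega$ we have $\rho=1$, $\la X,\gamma\ra=\phi$,
$\beta(\rho)=N(1-\phi^2)$ and $|Z|\le1$. So the last three terms of
\eqref{eq:bdry} are bounded independently of $N$ and $u$. We fix $N>0$ so large
that
\begin{equation}\label{eq:wb}
\beta(w)\ge\omega>0\quad\text{on }\pa\Omega .
\end{equation}
With $R=\max\rho$ we have $(1-\phi_0)\omega\le w\le(R+1)\omega$.

The first two terms of \eqref{eq:int} add up to at least
$-\omega\|\nb X\|^2/\rho$. The quantities $L\rho$, $LX$ and $Z$ are bounded,
because $0<G\le I$ and $|\psi_p|\le C$. Also $|\psi_x|\le C\omega$ and
$\la Z,Du\ra=w-\rho/\omega$. Therefore
\begin{equation}\label{eq:wi}
\cL w\ge\psi_u\Big(w-\frac\rho\omega\Big)-C_1\omega .
\end{equation}

Let $\lambda\ge0$, and suppose that the maximum of $e^{-\lambda t}w$ on
$\bO\times[0,t_1]$ is attained at a point with $t>0$ and $w\ge R$. By
\eqref{eq:wb} this point is not on $\pa\Omega$. Hence $Dw=0$, $D^2w\le0$ and
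$w_t\ge\lambda w$ there, and \eqref{eq:wi} gives
\[
\lambda w+\psi_u\Big(w-\frac\rho\omega\Big)\le C_1\omega,
\qquad\text{where}\quad 0\le w-R\le w-\frac\rho\omega\le w .
\]
In case (i) this is impossible for $\lambda=|c_0|+1+C_1/(1-\phi_0)$. Thus
$e^{-\lambda t}w\le\max\{R,\max w(\cdot,0)\}$. In case (ii) we take $\lambda=0$
and find $h_0(w-R)\le C_1$ at the point. Thus
$w\le\max\{R+C_1/h_0,\max w(\cdot,0)\}$.
\end{proof}

\section{Existence and convergence of the flows}\label{sec:4}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Suppose that the maximal time $t^*$ in (P1) is finite. By (a) and Lemma
\ref{lem:ut}, $u$ is bounded on $\bO\times[0,t^*)$. By (b), condition \eqref{c1}
then holds along the solution with one constant. Theorem \ref{thm:grad}(i) gives
$\omega\le Ae^{\lambda t^*}$, which contradicts (P1).
\end{proof}

The functions $\psi$ in Theorems \ref{thm:2}--\ref{thm:4} satisfy (a) and (b), so
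only the estimates and the convergence remain to be proved.

\begin{proof}[Proof of Theorem \ref{thm:3}]
Here $\psi_u\ge h_0\omega\ge h_0$, so $|u_t|\le me^{-h_0t}$ by Lemma
\ref{lem:ut}. Hence $u$ is bounded and converges uniformly, at an exponential
rate, to a function $u_\infty$. Theorem \ref{thm:grad}(ii) bounds $\omega$ for all
time, and (P2) bounds all derivatives for $t\ge1$. So the convergence is smooth
and $u_\infty$ solves problem \eqref{eq:stat}.

If $u,\tilde u$ both solve problem \eqref{eq:stat}, then
$\dv(V-\tilde V)=h(x,u)-h(x,\tilde u)$ and $\la V-\tilde V,\gamma\ra=0$.
Integration by parts gives
\[
\int_\Omega\la V-\tilde V,Du-D\tilde u\ra
+\int_\Omega\big(h(x,u)-h(x,\tilde u)\big)(u-\tilde u)=0 .
\]
The first integrand is nonnegative because $\sqrt{1+|p|^2}$ is convex, and the
second is at least $h_0(u-\tilde u)^2$. Thus $u=\tilde u$.
\end{proof}

For $\psi\equiv0$, convergence follows from a gradient bound alone.

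\begin{lem}\label{lem:conv}
Let $\psi\equiv0$ and suppose that $\omega$ is bounded on $\bO\times[0,\infty)$.
Then there is a constant $C$ such that $u-Ct$ converges, smoothly and at an
exponential rate in the uniform norm, to a solution $u_\infty$ of problem
\eqref{eq:stat} with right side $C$. Formula \eqref{eq:C} holds. Any solution of
\eqref{eq:stat} with a constant right side differs from $u_\infty$ by a constant.
\end{lem}

\begin{proof}
Both $u_t$ and $Du$ are bounded, and adding a constant to $u$ gives another
solution. So (P2) bounds all derivatives of $u$ of positive order for $t\ge1$. The
function $v=u_t$ solves $\cL v=0$, $\beta(v)=0$. This problem is uniformly
parabolic and uniformly oblique, and its coefficients are bounded in every $C^k$
for $t\ge1$. By (P3), $\max v(\cdot,t)$ is nonincreasing and $\min v(\cdot,t)$ is
nondecreasing.

We claim that $\osc v(\cdot,t+1)\le\theta\osc v(\cdot,t)$ for some $\theta<1$ and
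all $t\ge1$. Otherwise there are $t_j\ge1$ such that the functions
\[
v_j(x,t)=\frac{v(x,t_j+t)-\min v(\cdot,t_j)}{\osc v(\cdot,t_j)}\in[0,1],
\qquad t\ge0,
\]
satisfy $\osc v_j(\cdot,1)\to1$. By the Schauder estimates in (P3), a subsequence
converges smoothly on $\bO\times[\frac12,2]$, together with the coefficients. The
limit solves a problem of the same type and takes values in $[0,1]$. It attains
both $0$ and $1$ at time $1$, contradicting the strong maximum principle in (P3).

Consequently $|u_t-C|\le ce^{-\delta t}$ for some $C\in\R$ and $c,\delta>0$.
Integrating in $t$ shows that $u-Ct$ converges uniformly at an exponential rate.
The derivative bounds make the convergence smooth. The limit satisfies
$\dv V=C/\omega$ and the boundary condition, so the divergence theorem gives
\eqref{eq:C}.

Finally, let $u_1,u_2$ solve \eqref{eq:stat} with constants $C_1\ge C_2$. Then
$z=u_1-u_2$ satisfies a linear inequality $g^{ij}(Du_1)z_{ij}+b_iz_i\ge0$ with
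bounded $b_i$. At a boundary maximum of $z$ we have
$|z_\gamma|\le\phi_0|Dz|=\phi_0|z_\gamma|$, so $z_\gamma=0$. By the strong maximum
principle and the Hopf lemma, $z$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Since $Lu=0$ and $u_\gamma=0$, (P3) gives $\min u_0\le u\le\max u_0$. In Lemma
\ref{lem:key} take $X=0$ and $\rho=e^{Ku+Nd}$, so that $w=\rho\omega$. Here
$\beta=\gamma$, and \eqref{eq:bdry} reads
$w_\gamma=w\,(N-\la V,\nb_V\gamma\ra)$. Fix $N$ so large that this is positive.
Since $g^{ij}u_iu_j=|V|^2$, \eqref{eq:int} gives
\begin{align*}
\frac{\cL w}{w}&\ge g^{ij}(Ku+Nd)_i(Ku+Nd)_j+Ng^{ij}d_{ij}+\Ric(V,V)\\
&\ge\tfrac12K^2|V|^2-C_2,
\end{align*}
with $C_2$ independent of $K$. Fix $K$ with $K^2>4C_2$. Then $\cL w>0$ wherever
$\omega\ge\sqrt2$. So the maximum of $w$ on any $\bO\times[0,t_1]$ is attained at
$t=0$ or at a point where $\omega<\sqrt2$. As $\rho$ is bounded between positive
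constants, $\omega$ is bounded for all time.

Now apply Lemma \ref{lem:conv}. Constants solve \eqref{eq:stat} with right side
$0$, so $u_\infty$ is constant and $C=0$.
\end{proof}

\section{Translating Surfaces}\label{sec:5}

\begin{proof}[Proof of Theorem \ref{thm:4}]
By Lemma \ref{lem:conv} it suffices to bound $\omega$. Taking $\rho=1$ and $X=0$
in \eqref{eq:int} gives $\cL\omega\ge\omega\Ric(V,V)\ge0$. By the weak maximum
principle, the maximum of $\omega$ on $\bO\times[0,t_1]$ is attained at $t=0$ or
on $\pa\Omega$. We need only consider a maximum point on $\pa\Omega$ with $t>0$.

Along $\pa\Omega$ write $V=\phi\gamma+\tau T$, so that
$\tau^2=1-\phi^2-\omega^{-2}$. From $\nb_TT=k\gamma$ and $\nb_T\gamma=-kT$ we get
\[
\nb_TV=(\phi_T+k\tau)\gamma+(\tau_T-k\phi)T .
\]
Since $M$ is a surface and $\dv V=u_t/\omega$, it follows that
$\la\nb_\gamma V,\gamma\ra=u_t/\omega-\tau_T+k\phi$. Hence, by \eqref{eq:basic},
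\[
\frac{\beta(\omega)}{\omega}=\la\nb_VV,\gamma\ra
=\frac{\phi u_t}{\omega}+k|V|^2+\tau\phi_T-\phi\tau_T .
\]

Choose $\Lambda=\Lambda(k_0,\delta_0,\phi_0)\ge\sqrt2$ so that $\omega\ge\Lambda$
implies $\tau\ne0$ and
\[
s:=\frac{\sqrt{1-\phi^2}}{|\tau|}\le1+\frac{\delta_0}{2k_0}.
\]
Suppose that $\omega\ge\Lambda$ at the maximum point. There $\beta(\omega)\le0$.
Also $|V|^2=\phi^2+\tau^2$ is maximal, so $\phi\phi_T+\tau\tau_T=0$. Using
$|u_t|\le m$, $|V|^2\ge\frac12$ and the hypothesis on $k$, we obtain
\[
\frac m\omega\ge|V|^2\Big(k+\frac{\phi_T}{\tau}\Big)
\ge|V|^2\big(k-(k-\delta_0)s\big)
\ge|V|^2\big(\delta_0-k_0(s-1)\big)\ge\frac{\delta_0}4 .
\]
Therefore $\omega\le\max\{\max\omega(\cdot,0),\,\Lambda,\,4m/\delta_0\}$ for all
time.
\end{proof}

\appendix
\section{Facts from parabolic theory}\label{app:A}

The following facts are standard; see \cite[Chapters II, IV, V, VIII and
XIII]{Lie96}. The earlier proofs use them as well. None of them supplies a gradient
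bound for problem \eqref{eq:flow}. Rather, (P1) and (P2) express that the problem
is uniformly parabolic and uniformly oblique once such a bound is known.

\begin{itemize}
\item[(P1)] Problem \eqref{eq:flow} has a unique smooth solution on a maximal
interval $[0,t^*)$ with $t^*>0$. It is $C^\infty$ up to $t=0$ if the compatibility
conditions of all orders hold. If $t^*<\infty$, then $|u|+|Du|$ is unbounded on
$\bO\times[0,t^*)$.

\item[(P2)] If a smooth solution satisfies $|u|+|Du|\le K$ on
$\bO\times[s,s+2]$, then each of its derivatives is bounded on
$\bO\times[s+1,s+2]$. The bound depends only on the order of the derivative and on
$K,\Omega,\sigma,\phi,\psi$.

\item[(P3)] Let $v$ be a smooth solution on $\bO\times[s_1,s_2]$ of
\[
a^{ij}v_{ij}+b^iv_i-v_t=cv\ \text{ in }\Omega,\qquad
\xi(v)=0\ \text{ on }\pa\Omega,
\]
with smooth coefficients, $(a^{ij})>0$, $c\ge0$ and $\la\xi,\gamma\ra>0$. If $v$
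attains a nonnegative maximum at a time $t_0>s_1$, then $v$ is constant for
$t\le t_0$ (strong maximum principle and Hopf lemma). The sign of the maximum is
irrelevant if $c\equiv0$. Moreover, for $\varepsilon>0$, each derivative of $v$ is
bounded on $\bO\times[s_1+\varepsilon,s_2]$ by a multiple of $\sup|v|$ (Schauder
estimates). The multiple depends only on the order, $\varepsilon$, the domain, the
$C^k$ norms of the coefficients, and positive lower bounds for $(a^{ij})$ and
$\la\xi,\gamma\ra$.
\end{itemize}

\section{The time independent estimate}\label{app:B}

For completeness we deduce \cite[Theorem 3.3]{Zhou} from Lemma \ref{lem:key}. The
cross term that was avoided above appears here. As in \cite{CHHL}, it is controlled
by the first order condition at the maximum.

\begin{pro}
Suppose that \eqref{c1} and \eqref{c2} hold along the solution on
$\bO\times[0,t_1]$. Then $\omega\le Ae^{K\osc u}$ there, the oscillation being
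taken over $\bO\times[0,t_1]$. The constant $K$ depends only on
$\Omega,\sigma,\phi,C$, and $A$ depends also on $\max\omega(\cdot,0)$.
\end{pro}

\begin{proof}
Keep $\rho,X,w,Z,R$ from the proof of Theorem \ref{thm:grad}, and let
$K\ge R/(1-\phi_0)$. It suffices to show that, for large $K$, the function
$e^{Ku}w$ has no maximum point $(x_0,t_0)$ with $t_0>0$ and $\omega>2K$. Suppose
that it has one. Constants below are independent of $K$.

On $\pa\Omega$ we have $\beta(u)=\phi/\omega$ and $w\le2\omega$. So
\eqref{eq:wb} gives $\beta(w)+Kw\beta(u)\ge\omega-2K>0$, and $x_0$ must lie in
$\Omega$.

Put $Y=GX$, so that $Z=(w/\omega)V-Y$. At $(x_0,t_0)$ we have $Dw=-KwDu$. Pair
this with $Y$ and use $|\la Du,Y\ra|\le1/\omega$ to get $D^2u(Z,Y)=O(\omega)$.
Since $|D^2u(Y,Y)|\le\|D^2u\|$, it follows that
\[
|D^2u(V,Y)|\le C_3(\|D^2u\|+\omega).
\]
Now apply \eqref{eq:int} to the pair $(\mu\rho,\mu X)$, where
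$\mu=e^{K(u-u(x_0,t_0))}$. At $(x_0,t_0)$, by \eqref{eq:basic} and \eqref{c2},
\begin{gather*}
(\nb(\mu X),D^2u)=(\nb X,D^2u)+\frac K\omega D^2u(V,Y)=O(\|D^2u\|+K),\\
\omega L(\mu\rho)-\la L(\mu X),Du\ra=wL\mu+O(\omega),\\
L\mu=K^2|V|^2+K(\psi-\la\psi_p,Du\ra)\ge\tfrac12K^2-CK .
\end{gather*}
Also $\la Z,E\ra\ge-C_4\omega$, because $w\ge R$. Completing the square in
$\|D^2u\|$ gives
\[
0\ge\cL(\mu w)\ge w\big(\tfrac12K^2-C_5K\big),
\]
which is false for $K>2C_5$.
\end{proof}

\end{document}
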